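# Sharp rates for particle approximations of Hamilton–Jacobi equations on Wasserstein space with non-convex Hamiltonians and common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate of convergence of the $N$-particle approximation of semilinear Hamilton–Jacobi equations on $\mathcal P(\mathbb T^d)$ with idiosyncratic and common noise. No convexity, semiconcavity or separability is assumed. For data of regularity order $k\ge1$, the rate is $N^{-k/d}$ if $2k<d$, $\sqrt{\log N/N}$ if $2k=d$, and $N^{-1/2}$ if $2k>d$. Under the hypotheses of Bayraktar, Ekren and Zhang, this improves their rate, which is $N^{-1/(3d)}$ for $d\geq 3$, to $N^{-1/2}$. The latter cannot be improved even for $C^\infty$ data.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$, let $\lambda$ be its uniform probability measure, and write $\langle f,m\rangle=\int f\,dm$. For $\mathbf x\in(\mathbb T^d)^N$ put $m_{\mathbf x}=\frac1N\sum_i\delta_{x^i}$. Fix $T>0$ and $a\ge0$. We consider the equation on $[0,T]\times\mathcal P(\mathbb T^d)$

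$$
-\partial_tv=\int H(x,D_mv,m)\,dm+(1+a)\int\operatorname{tr}D_xD_mv\,dm+a\iint\operatorname{tr}D^2_{mm}v\,dm\,dm,\qquad v(T,\cdot)=G,
\tag{1.1}
$$

and its particle approximation

$$
-\partial_tv^N=\frac1N\sum_{i}H(x^i,ND_{x^i}v^N,m_{\mathbf x})+\sum_i\Delta_{x^i}v^N+a\sum_{i,j}\operatorname{tr}D^2_{x^ix^j}v^N,\qquad v^N(T,\mathbf x)=G(m_{\mathbf x}).
\tag{1.2}
$$

For a function $f$ on $\mathbb T^d$ let $[f]_j=\max_{|\beta|=j}\|\partial^\beta f\|_{L^\infty}$, with weak derivatives. For an integer $k\ge1$ define

$$
d_k(m,m')=\sup\{\langle f,m-m'\rangle:\ [f]_1\le1,\ [f]_k\le1\}.
$$

This metric is equivalent to the dual norm $\|m-m'\|_{C^{-k}}$. We have $d_k\le d_1$ and $W_1\le d_1\le\sqrt d\,W_1$, where $W_1$ is the 1-Wasserstein distance.

**Assumption $(A_k)$.**

1. $|H(x,p,m)-H(x',p',m')|\le C_H(1+|p|+|p'|)\big(|x-x'|+|p-p'|+W_1(m,m')\big)$.
2. $|G(m)-G(m')|\le C_G\,d_k(m,m')$.
3. For each $R>0$ there is $C_R$ such that, for all $x,m,m'$ and $|p|\le R$,
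$$\|H(\cdot,\cdot,m)\|_{W^{k,\infty}(\mathbb T^d\times B_R)}\le C_R,\qquad |H(x,p,m)-H(x,p,m')|\le C_R\,d_k(m,m').$$

For $k=1$, the third condition follows from the first. No differentiability in $m$ is required for any $k$.

We use one result about (1.1), and only to identify the limit.

**Theorem (Daudin–Jackson–Seeger [DJS]).** *If $H$ satisfies condition 1 and $G$ is $W_1$-Lipschitz, then (1.1) has a unique viscosity solution $v$, and*

$$
\mathcal E_N:=\sup_{t,\mathbf x}|v^N(t,\mathbf x)-v(t,m_{\mathbf x})|\longrightarrow0 .
$$

The notion of viscosity solution is that of [DJS], which is also used in [BEZ].

### 1.2 Results

Set

$$
r_k(N)=\begin{cases}N^{-k/d},&2k<d,\\ N^{-1/2}\sqrt{\log(1+N)},&2k=d,\\ N^{-1/2},&2k>d.\end{cases}
$$

**Theorem 1.** *Assume $(A_k)$. There is a constant $C$, depending only on $d,k,T$ and the constants in $(A_k)$, such that for all $a\geq0$, $N,M\ge1$, $t\in[0,T]$, $\mathbf x\in(\mathbb T^d)^N$ and $\mathbf y\in(\mathbb T^d)^M$,*

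$$
|v^N(t,\mathbf x)-v^M(t,\mathbf y)|\le C\big(d_k(m_{\mathbf x},m_{\mathbf y})+r_k(N\wedge M)\big).
\tag{1.3}
$$

*Consequently,*

$$
\mathcal E_N\le C\,r_k(N).
\tag{1.4}
$$

**Theorem 2.** *Let $d\ge1$, $T>0$ and $a\ge0$.*

*(a) There are $C^\infty$ data $H,G$, satisfying $(A_k)$ for every $k$, and $c>0$ such that $\mathcal E_N\ge cN^{-1/2}$ for all large $N$.*

*(b) For every $k\geq1$ there are data satisfying $(A_k)$ and $c>0$ such that $\mathcal E_N\ge c\,r_k(N)$ for all large $N$.*

### 1.3 Previous results and what is new

**Non-convex Hamiltonians.** The best previous bound I know is due to Bayraktar, Ekren and Zhang [BEZ]. They assume $(A_k)$ with $k=\lfloor d/2\rfloor+3$, together with $k$ continuous derivatives of $H$ and $G$ in all variables. They prove $\mathcal E_N\le C\alpha(N)^{1/3}$, where $\alpha(N)$ equals $N^{-1/2}$ for $d=1$, $N^{-1/2}\log N$ for $d=2$, and $N^{-1/d}$ for $d\ge3$. The same rate is obtained in [BEHZ] for a related filtering problem. If $v$ is smooth, which fails in general, the rate is $1/N$ [GPW].

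**Convex Hamiltonians (mean field control).** An algebraic rate was first proved in [CDJS]. Daudin, Delarue and Jackson [DDJ] obtained $N^{-1/2}$ when $a=0$ and the costs are Lipschitz and semiconcave in $H^{-s}$ with $s>d/2+2$.

For $W_1$-Lipschitz costs, following non-sharp bounds in [DDJ, CDJM], Munoz [M] proved the rate $r_1(N)$, also with common noise. His Hamiltonians are separated, of the form $H(x,p)+F(m)$, with $H$ of class $C^2$ and, up to the sign convention, uniformly convex in $p$. In that class he showed that $r_1$ is sharp for $d\ge2$, and that the sharp exponent is $4/7$ for $d=1$ and $a=0$.

**The new results are the following.**

- Under the hypotheses of [BEZ], the optimal rate is exactly $N^{-1/2}$ in every dimension.
- The rate $N^{-1/2}$ holds as soon as $k>d/2$, and fails in general for $k\le d/2$. Compared with [DDJ], this removes convexity, semiconcavity and separability, lowers the required regularity, and allows common noise.
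- The case $k=1$ extends the rate $r_1$ of [M] to all Hamiltonians covered by the theorem of [DJS]. These include non-convex, non-separated and non-differentiable ones, such as the Isaacs Hamiltonians of zero-sum games. To my knowledge no rate was known in this generality.
- The sharp rates are found at all intermediate orders $1<k\le d/2$.

Lower bounds of order $N^{-1/d}$ and $N^{-1/2}$ appear in [DDJ, Examples 1 and 2], the latter with $H=0$. When $H=0$ and $G$ is smooth the error is $O(1/N)$, so Theorem 2(a) needs a different example.

### 1.4 Method

We compare $v^N$ with $v^M$ by the classical maximum principle. The penalization is a smoothed dual norm of $m_{\mathbf x}-m_{\mathbf y}$, transported by the heat flow and integrated in time against a weight. The weight absorbs the Hamiltonian. The heat flow makes the time integral of the particle noise error have exactly the size $r_k$.

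Several ingredients have precedents. The two parabolic facts behind the proof are the integrable singularity $t^{-1/2}$ and a bound on the smoothed noise that does not depend on particle positions. They also drive the control-theoretic argument of [M], and our penalization can be viewed as a dual form of the Grönwall argument there. Fourier penalizations come from [SY], quadratic regularization in negative Sobolev norms is used in [DDJ], and the treatment of common noise by translations is used in [BEZ2, DJS]. Our frequency cutoff is in the spirit of [BL].

## 2. Preliminaries

Reverse time by setting $u^N(\tau,\mathbf x)=v^N(T-\tau,\mathbf x)$. Write $\mathbf x+z=(x^1+z,\dots,x^N+z)$, and let $\mathbf x^{i,\zeta}$ be $\mathbf x$ with $x^i$ replaced by $x^i+\zeta$. Equation (1.2) becomes

$$
\partial_\tau u^N=\sum_i\Delta_{x^i}u^N+a\,\Delta_z\big|_{z=0}u^N(\tau,\mathbf x+z)+\frac1N\sum_iH(x^i,ND_{x^i}u^N,m_{\mathbf x}),\qquad u^N(0,\mathbf x)=G(m_{\mathbf x}).
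\tag{2.1}
$$

A classical solution is one that is continuous for $\tau\ge0$ and $C^{1,2}$ for $\tau>0$.

We use the maximum principle in the following form.

**(MP)** Let $X$ be compact, and let $w$ be continuous on $[0,T]\times X$ and differentiable in $\tau\in(0,T]$. Let $E$ be continuous and integrable on $(0,T]$. Suppose $\partial_\tau w\le E(\tau)$ at every maximum point of $w(\tau,\cdot)$ with $\tau>0$. Then $\max w(\tau,\cdot)\le\max w(0,\cdot)+\int_0^\tau E$.

Indeed, for $\delta>0$ the function $w-\int_0^\tau E-\delta\tau$ cannot attain its maximum at a positive time. In particular, (MP) gives comparison between classical sub- and supersolutions of (2.1).

**Lemma 3.** *Under $(A_k)$, equation (2.1) has a unique classical solution. It satisfies $N|D_{x^i}u^N|\le R$, where $R$ depends only on $d,T,C_H,C_G$.*

This bound is known [DJS]. We include the proof to show that $R$ does not depend on $a$.

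*Proof.* First replace $p$ in $H$ by its projection onto a large ball. The nonlinearity is then bounded and Lipschitz. Standard semilinear parabolic theory (contraction in Duhamel's formula and interior Schauder estimates) gives a classical solution $u$ with bounded gradient.

Put $\Lambda(\tau)=N\max_i\|D_{x^i}u(\tau)\|_\infty$ and $w(\tau,\mathbf x)=u(\tau,\mathbf x^{i,\zeta})-u(\tau,\mathbf x)$. At a spatial maximum of $w$, the gradients of $u$ at the two points agree, and the second-order terms applied to $w$ are nonpositive. Condition 1 then gives

$$
\partial_\tau w\le2C_H(1+2\Lambda(\tau))|\zeta|/N .
$$

Also $w(0,\cdot)\le\sqrt d\,C_G|\zeta|/N$. By (MP),

$$
\Lambda(\tau)\le\sqrt d\,C_G+2C_H\int_0^\tau(1+2\Lambda).
$$

Grönwall's lemma bounds $\Lambda$ by a constant $R$ independent of the ball. If the radius of the ball is at least $R$, the projection is inactive. Uniqueness follows from comparison. ∎

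Multiply $H$ by a smooth compactly supported function of $p$ that equals $1$ on $B_R$. This changes none of the $u^N$. In proving (1.3) we may therefore assume that, for some $L\ge1$,

$$
\|H(\cdot,\cdot,m)\|_{W^{k,\infty}(\mathbb T^d\times\mathbb R^d)}\le L,\qquad G\text{ and }H(x,p,\cdot)\text{ are }L\text{-Lipschitz for }d_k .
\tag{2.2}
$$

Until the end of Section 4, $C$ denotes constants that depend only on $d,k,T,L$.

**Heat flow and interpolation.** Let $P_t=e^{t\Delta}$ on $\mathbb T^d$. We use the standard bounds

$$
[P_tf]_j\le[f]_j,\qquad[P_tf]_{j+1}\le t^{-1/2}[f]_j,
\tag{2.3}
$$

and the Landau–Kolmogorov inequality

$$
[f]_j\le C\,[f]_i^{\frac{l-j}{l-i}}\,[f]_l^{\frac{j-i}{l-i}}\qquad(i<j<l\le k+1).
\tag{2.4}
$$

**Frequency cutoff.** Fix $N$ and $M$, and set

$$
n=N\wedge M,\qquad K=n^{1/d},\qquad\varepsilon=r_k(n).
$$

Let $\sum'$ denote the sum over $\omega\in\mathbb Z^d$ with $0<|\omega|\le K$. In each of the three cases defining $r_k$,

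$$
K^{-k}\le C\varepsilon,\qquad {\sum}'|\omega|^{-2k}\le Cn\varepsilon^2 .
\tag{2.5}
$$

Write $\hat\xi(\omega)=\int e^{-i\omega\cdot x}\,\xi(dx)$, and identify a function $f$ with the measure $f\lambda$. Fix an even $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $Q$ be the Fourier multiplier with symbol $\chi(\omega/K)$.

The operator $Q$ is convolution at scale $1/K$ with a Schwartz function of integral one whose higher moments all vanish. Hence, using Taylor's formula for the second bound,

$$
[Qf]_j\le C[f]_j,\qquad\|f-Qf\|_\infty\le CK^{-k}[f]_k .
\tag{2.6}
$$

## 3. Two lemmas

### 3.1 Smoothed dual norms

Let $\dot H^k$ be the real Hilbert space of mean-zero functions with norm $\|f\|^2=\sum_\omega|\omega|^{2k}|\hat f(\omega)|^2$. Note that $\|f\|^2\le d^k[f]_k^2$. For $\ell\ge1$ let

$$
\mathcal B_\ell=\{f:\ \langle f,\lambda\rangle=0,\ [f]_1\le1,\ [f]_k\le\ell\}.
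$$

This is a closed, bounded, convex subset of $\dot H^k$. It is preserved by translations and by $P_t$.

For a finite signed measure $\eta$ of total mass zero, define

$$
|\eta|_\ell=\sup_{f\in\mathcal B_\ell}\langle f,\eta\rangle,\qquad F_\ell(\eta)=\max_{f\in\mathcal B_\ell}\Big\{\langle Qf,\eta\rangle-\frac\varepsilon2\|f\|^2\Big\}.
$$

Then

$$
|m-m'|_1=d_k(m,m'),\qquad|\eta|_1\le|\eta|_\ell\le\ell|\eta|_1,\qquad|P_t\eta|_\ell\le|\eta|_\ell .
\tag{3.1}
$$

The maximizer $f_\ell(\eta)$ is the projection in $\dot H^k$ of $\varepsilon^{-1}(-\Delta)^{-k}Q\eta$ onto $\mathcal B_\ell$. It is therefore unique, and it is a continuous function of the finitely many coefficients $\hat\eta(\omega)$, $0<|\omega|\le K$. The function $F_\ell$ is invariant under translations of $\eta$.

**Lemma 4.** *If $\eta$ is a difference of two probability measures, then*

$$
\big|F_\ell(\eta)-|\eta|_\ell\big|\le C\ell^2\varepsilon .
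\tag{3.2}
$$

*For all $\eta,\xi$ of total mass zero,*

$$
0\le F_\ell(\eta+\xi)-F_\ell(\eta)-\langle Qf_\ell(\eta),\xi\rangle\le\frac1{2\varepsilon}{\sum}'|\omega|^{-2k}|\hat\xi(\omega)|^2 .
\tag{3.3}
$$

*In particular, $F_\ell$ is a $C^1$ function of finitely many Fourier coefficients, with derivative $Qf_\ell(\eta)$.*

*Proof.* For $f\in\mathcal B_\ell$, (2.5) and (2.6) give $|\langle f-Qf,\eta\rangle|\le C\ell\varepsilon$. Also $\varepsilon\|f\|^2\le C\ell^2\varepsilon$. This proves (3.2).

Let $f_0=f_\ell(\eta)$. Testing $F_\ell(\eta+\xi)$ with $f_0$ gives the lower bound in (3.3). For the upper bound, let $f\in\mathcal B_\ell$. Strong concavity on the convex set $\mathcal B_\ell$ gives

$$
\langle Qf,\eta\rangle-\frac\varepsilon2\|f\|^2\le F_\ell(\eta)-\frac\varepsilon2\|f-f_0\|^2 .
$$

Parseval's identity and Young's inequality give

$$
\langle Qf,\xi\rangle\le\langle Qf_0,\xi\rangle+\frac\varepsilon2\|f-f_0\|^2+\frac1{2\varepsilon}{\sum}'|\omega|^{-2k}|\hat\xi(\omega)|^2 .
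$$

Add the two inequalities and maximize over $f$. ∎

### 3.2 A weight that absorbs the Hamiltonian

For $k\ge2$, the derivatives of $H(x,D\phi(x),m)$ are nonlinear in the derivatives of $\phi$. The parameter $\ell$ is introduced to make the nonlinear terms harmless on an arbitrary time interval.

**Lemma 5.** *There are constants $A,\gamma>0$ and $\ell\ge1$, depending only on $d,k,T,L$, such that the weight $\rho(\tau)=A\tau^{-1/2}e^{\gamma\tau}$ has the following property. Let $\tau\in(0,T]$, let $g\in\mathcal B_1$, let $\sigma\mapsto g_\sigma$ be a continuous map from $[0,\tau]$ to $\mathcal B_\ell$, and put*

$$
\phi=LP_\tau Qg+\int_0^\tau\rho(\sigma)P_{\tau-\sigma}Qg_\sigma\,d\sigma .
\tag{3.4}
$$

*Then, for all $m,m'\in\mathcal P(\mathbb T^d)$,*

$$
\int H(x,D\phi,m)\,dm-\int H(x,D\phi,m')\,dm'\le\rho(\tau)\,|m-m'|_\ell .
\tag{3.5}
$$

*Proof.* For now let $A,\gamma>0$ be arbitrary. Define

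$$
J(\tau)=\int_0^\tau(\tau-\sigma)^{-1/2}\rho(\sigma)\,d\sigma,\qquad J_*=\pi Ae^{\gamma T},\qquad\ell=(1+J_*)^{k(k-1)} .
$$

Then $J\le J_*$ on $(0,T]$. In this proof, the constants $C$ do not depend on $A,\gamma,\ell$.

*Step 1: derivatives of $\phi$.* By (2.3) and (2.6),

$$
[\phi]_2\le C\big(\tau^{-1/2}+J(\tau)\big),\qquad[\phi]_{k+1}\le C\ell\big(\tau^{-1/2}+J(\tau)\big).
\tag{3.6}
$$

Suppose $k\ge2$ and $2\le j\le k$. The first term in (3.4) satisfies $[LP_\tau Qg]_j\le C[g]_j\le C$, by (2.4). The integral term $\phi^1$ satisfies $[\phi^1]_2\le CJ_*$ and $[\phi^1]_{k+1}\le C\ell J_*$. Applying (2.4) to $\phi^1$, we get

$$
[\phi]_j\le C(1+J_*)\,\ell^{\frac{j-2}{k-1}}\qquad(2\le j\le k).
\tag{3.7}
$$

*Step 2: composition.* Let $h(x)=H(x,D\phi(x),m)$. We claim that

$$
[h]_1\le C\big(1+\tau^{-1/2}+J(\tau)\big),\qquad[h]_k\le C\ell\big(1+\tau^{-1/2}+J(\tau)\big).
\tag{3.8}
$$

We may assume that $H$ is smooth in $(x,p)$, because mollification preserves (2.2) and the bounds (3.8) pass to uniform limits. The first bound follows from the chain rule and (3.6). This also settles the case $k=1$.

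Let $k\ge2$ and $|\beta|=k$. By the chain rule, $\partial^\beta h$ is the sum of $D_pH\cdot D\partial^\beta\phi$, which is controlled by (3.6), and at most $C$ other terms. Each other term is a derivative of $H$ of order at most $k$, multiplied by $q$ derivatives of $\phi$, where $0\le q\le k$. Their orders $j_1,\dots,j_q$ satisfy

$$
2\le j_i\le k,\qquad\sum_{i=1}^q(j_i-1)\le k .
$$

It follows that $\sum_i(j_i-2)\le k-2$. For $q\ge2$ this comes from the second condition, and for $q\le1$ from the first. By (3.7) and the choice of $\ell$, each such term is bounded by

$$
C(1+J_*)^k\,\ell^{\frac{k-2}{k-1}}=C\ell .
$$

This proves (3.8).

*Step 3: choice of $A$ and $\gamma$.* The left side of (3.5) is at most $\langle h,m-m'\rangle+L\,d_k(m,m')$. By (3.8), (3.1) and $1\le\sqrt T\,\tau^{-1/2}$, this is at most

$$
C_0\big(\tau^{-1/2}+J(\tau)\big)|m-m'|_\ell ,
$$

where $C_0$ depends only on $d,k,T,L$.

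Split the integral defining $J$ at $\tau/2$ and use $\sqrt s\le e^{s/2}$. This gives

$$
J(\tau)\le2Ae^{\gamma\tau/2}+A\sqrt{\frac{2\pi}{\gamma\tau}}\,e^{\gamma\tau}\le5\gamma^{-1/2}\rho(\tau).
$$

Take $A=2C_0$ and $\gamma=100C_0^2$. Then $C_0(\tau^{-1/2}+J(\tau))\le\rho(\tau)$, which proves (3.5). ∎

## 4. Proof of Theorem 1

Fix $\rho$ and $\ell$ as in Lemma 5. They do not depend on $N$, $M$ or $a$, and $\rho$ is integrable on $(0,T]$. Define

$$
\Phi(\tau,\eta)=L\,F_1(P_\tau\eta)+\int_0^\tau\rho(\sigma)\,F_\ell(P_{\tau-\sigma}\eta)\,d\sigma .
$$

**Step 1: properties of $\Phi$.** The function $\Phi$ is invariant under translations of $\eta$. By (3.1) and (3.2),

$$
\Phi(0,m-m')\ge L\,d_k(m,m')-C\varepsilon,\qquad\Phi(\tau,m-m')\le C\big(d_k(m,m')+\varepsilon\big).
\tag{4.1}
$$

Given $(\tau,\eta)$ with $\tau>0$, let $\phi$ be the trigonometric polynomial (3.4) built from

$$
g=f_1(P_\tau\eta),\qquad g_\sigma=f_\ell(P_{\tau-\sigma}\eta).
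$$

By Lemma 4, the map $t\mapsto F_\ell(P_t\eta)$ is $C^1$ on $[0,\infty)$, with derivative $\langle\Delta P_tQf_\ell(P_t\eta),\eta\rangle$. The same holds for $F_1$. Therefore

$$
\partial_\tau\Phi(\tau,\eta)=\langle\Delta\phi,\eta\rangle+\rho(\tau)F_\ell(\eta).
\tag{4.2}
$$

Applying (3.3) to each term of $\Phi$ gives

$$
\Phi(\tau,\eta+\xi)\le\Phi(\tau,\eta)+\langle\phi,\xi\rangle+\frac1{2\varepsilon}{\sum}'q_\omega(\tau)|\hat\xi(\omega)|^2,
\tag{4.3}
$$

where

$$
q_\omega(\tau)=|\omega|^{-2k}\Big(Le^{-2|\omega|^2\tau}+\int_0^\tau\rho(\sigma)e^{-2|\omega|^2(\tau-\sigma)}\,d\sigma\Big).
$$

Put $S(\tau)=\sum'|\omega|^2q_\omega(\tau)$. Integration in time cancels the factor $|\omega|^2$. By Fubini's theorem and (2.5),

$$
\int_0^TS(\tau)\,d\tau\le\frac12\Big(L+\int_0^T\rho\Big){\sum}'|\omega|^{-2k}\le Cn\varepsilon^2 .
\tag{4.4}
$$

**Step 2: derivatives at a maximum point.** Let

$$
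w(\tau,\mathbf x,\mathbf y)=u^N(\tau,\mathbf x)-u^M(\tau,\mathbf y)-\Phi(\tau,m_{\mathbf x}-m_{\mathbf y}).
$$

This function is continuous. By (2.2) and (4.1), $w(0,\cdot,\cdot)\le C\varepsilon$.

Fix $\tau>0$ and a maximum point $(\mathbf x,\mathbf y)$ of $w(\tau,\cdot,\cdot)$. Put $\eta=m_{\mathbf x}-m_{\mathbf y}$, and let $\phi$ be as in Step 1.

Moving $x^i$ by $\zeta$ changes $\eta$ by $\xi=\frac1N(\delta_{x^i+\zeta}-\delta_{x^i})$, and $|\hat\xi(\omega)|\le|\omega||\zeta|/N$. Maximality and (4.3) give

$$
u^N(\tau,\mathbf x^{i,\zeta})-u^N(\tau,\mathbf x)\le\frac{\phi(x^i+\zeta)-\phi(x^i)}N+\frac{S(\tau)|\zeta|^2}{2\varepsilon N^2}.
$$

Moving $y^j$ instead gives

$$
u^M(\tau,\mathbf y^{j,\zeta})-u^M(\tau,\mathbf y)\ge\frac{\phi(y^j+\zeta)-\phi(y^j)}M-\frac{S(\tau)|\zeta|^2}{2\varepsilon M^2}.
$$

Both inequalities hold for all $\zeta\in\mathbb R^d$, with equality at $\zeta=0$. Comparing first and second derivatives at $\zeta=0$, we obtain

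$$
ND_{x^i}u^N(\tau,\mathbf x)=D\phi(x^i),\qquad MD_{y^j}u^M(\tau,\mathbf y)=D\phi(y^j),
\tag{4.5}
$$

and

$$
\sum_i\Delta_{x^i}u^N(\tau,\mathbf x)-\sum_j\Delta_{y^j}u^M(\tau,\mathbf y)\le\langle\Delta\phi,\eta\rangle+\frac{2d\,S(\tau)}{n\varepsilon}.
\tag{4.6}
$$

Since $\Phi$ is translation invariant, the function $z\mapsto u^N(\tau,\mathbf x+z)-u^M(\tau,\mathbf y+z)$ is maximal at $z=0$. Hence

$$
a\,\Delta_z\big|_{z=0}\big(u^N(\tau,\mathbf x+z)-u^M(\tau,\mathbf y+z)\big)\le0 .
\tag{4.7}
$$

**Step 3: conclusion.** By (4.5) and Lemma 5, the difference of the Hamiltonian terms in the equations for $u^N$ and $u^M$ is

$$
\int H(x,D\phi,m_{\mathbf x})\,dm_{\mathbf x}-\int H(x,D\phi,m_{\mathbf y})\,dm_{\mathbf y}\le\rho(\tau)|\eta|_\ell .
$$

Subtract the two equations (2.1), and use (4.2), (4.6) and (4.7). The terms $\langle\Delta\phi,\eta\rangle$ cancel. With (3.2), we find at the maximum point

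$$
\partial_\tau w\le\frac{2d\,S(\tau)}{n\varepsilon}+\rho(\tau)\big(|\eta|_\ell-F_\ell(\eta)\big)\le\frac{2d\,S(\tau)}{n\varepsilon}+C\varepsilon\rho(\tau).
$$

By (4.4), the integral of the right side over $(0,T]$ is at most $C\varepsilon$. So (MP) gives $w\le C\varepsilon$ everywhere. By (4.1),

$$
u^N(\tau,\mathbf x)-u^M(\tau,\mathbf y)\le C\big(d_k(m_{\mathbf x},m_{\mathbf y})+\varepsilon\big)\qquad\text{for all }\tau,\mathbf x,\mathbf y.
$$

We made no assumption on the order of $N$ and $M$, so exchanging them proves (1.3).

Finally, take $M=jN$ and let $\mathbf y$ consist of $j$ copies of $\mathbf x$, so that $m_{\mathbf y}=m_{\mathbf x}$. By the theorem of [DJS], $v^{jN}(t,\mathbf y)\to v(t,m_{\mathbf x})$ as $j\to\infty$. This proves (1.4). ∎

**Remark (common controls).** Let $(H^{\alpha\beta})$ be a family satisfying $(A_k)$ with uniform constants. Replace the Hamiltonian term in (1.2) by

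$$
\inf_\alpha\sup_\beta\frac1N\sum_iH^{\alpha\beta}(x^i,ND_{x^i}v^N,m_{\mathbf x}).
$$

Then (1.3) still holds. Indeed, Lemma 3 and Step 3 use only upper bounds on differences of Hamiltonian terms. These bounds are uniform in $(\alpha,\beta)$, and $\inf\sup X-\inf\sup Y\le\sup_{\alpha,\beta}(X-Y)$. Hence $v^N$ converges to a $d_k$-Lipschitz limit at the rate $r_k(N)$. Hamiltonians of this type, where the optimization follows the averaging over particles, arise in the filtering problem of [BEHZ].

## 5. Proof of Theorem 2

In all the examples below, $H$ depends only on $p$ and $G$ is translation invariant. By uniqueness, the solution of (2.1) with $a=0$ is then invariant under $\mathbf x\mapsto\mathbf x+z$. It therefore solves (2.1) for every $a$, and we may assume $a=0$.

In this section $c,C>0$ are constants independent of $N$, and $B^1,B^2,\dots$ are independent standard Brownian motions in $\mathbb R^d$.

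### 5.1 Smooth data: part (a)

In this example the Hamiltonian first creates a corner in the limit solution and then switches off. Particle fluctuations round off the corner at scale $N^{-1/2}$.

**The data.** Let $p_0=e^{-T/4}$. Let $H_0:\mathbb R\to[0,\infty)$ be smooth, convex and Lipschitz, with zero set exactly $[-p_0,p_0]$ and with $H_0\le1$ on $[-1,1]$. Choose $\theta>0$ so small that

$$
p_0^2+2\theta\sqrt T\le p_0,\qquad\theta T<p_0^3 .
\tag{5.1}
$$

Let $\psi(x)=(\cos x_1,\sin x_1)$. With $\delta>0$ to be chosen below, set

$$
H(x,p,m)=\theta H_0(p_1),\qquad G(m)=\sqrt{\delta^2+|\langle\psi,m\rangle|^2}.
$$

These data are $C^\infty$. They satisfy $(A_k)$ for every $k$, as well as the hypotheses of [BEZ]. With $b$ ranging over the closed unit disc of $\mathbb R^2$,

$$
G(m)=\max_b\{\langle b\cdot\psi,m\rangle+\Gamma(b)\},\qquad\Gamma(b)=\delta\sqrt{1-|b|^2}.
\tag{5.2}
$$

**Step 1: one-particle solutions.** Let $\varphi_b(\tau,x_1)$ solve

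$$
\partial_\tau\varphi_b=\varphi_b''+\theta H_0(\varphi_b'),\qquad\varphi_b(0)=b\cdot\psi .
$$

Comparison and translation invariance give

$$
|\varphi_b'|\le1,\qquad|\varphi_b-\varphi_{\tilde b}|\le|b-\tilde b|,\qquad\varphi_{-b}(\tau,x_1)=\varphi_b(\tau,x_1+\pi).
$$

Duhamel's formula and (2.3) give

$$
\|\varphi_b(\tau)-e^{-\tau}b\cdot\psi\|_\infty\le\theta\tau,\qquad\|\varphi_b'(\tau)-e^{-\tau}b\cdot\psi'\|_\infty\le2\theta\sqrt\tau .
\tag{5.3}
$$

By (5.1), $|\varphi_b'|\le p_0$ for $\tau\in[T/2,T]$. The nonlinearity vanishes there, so

$$
\varphi_b(T)=P_{T/2}\varphi_b(T/2).
\tag{5.4}
$$

Define

$$
I(b)=\langle\varphi_b(T),\lambda\rangle=\theta\int_0^T\langle H_0(\varphi_b'(\tau)),\lambda\rangle\,d\tau .
$$

This function is continuous and even, and it does not depend on $\delta$. It vanishes for $|b|\le p_0$, because then $\varphi_b=e^{-\tau}b\cdot\psi$. It is positive for $|b|=1$, by (5.3) at small times.

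Fix $0<\delta<I((1,0))$. Let $b_*$ maximize $I+\Gamma$, and let $V_*$ be the maximum value. Then $|b_*|>p_0$, and $-b_*$ is also a maximizer. Put

$$
f=\tfrac12\big(\varphi_{b_*}(T/2)-\varphi_{-b_*}(T/2)\big).
$$

By (5.1) and (5.3), $\|f-p_0^2\,b_*\cdot\psi\|_\infty<p_0^3<p_0^2|b_*|$. Thus $f$ takes both signs, and in particular it is not constant.

**Step 2: the limit.** Each function $w_b(\tau,\mathbf x)=\langle\varphi_b(\tau),m_{\mathbf x}\rangle+\Gamma(b)$ solves the differential equation in (2.1). By (5.2) and comparison,

$$
u^N\ge\max_bw_b .
\tag{5.5}
$$

Given $\delta'>0$, choose a finite subset $D$ of the disc such that restricting the maximum in (5.2) to $D$ loses at most $\delta'$, uniformly in $m$. Define

$$
\bar w=N^{-1/2}\log\sum_{b\in D}e^{\sqrt Nw_b}+\delta'+\tau N^{-1/2}.
$$

Let $\pi_b$ be the probability weights proportional to $e^{\sqrt Nw_b}$. Since $|\nabla_{\mathbf x}w_b|^2\le1/N$, we have

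$$
\partial_\tau\bar w=\sum_b\pi_b\partial_\tau w_b+N^{-1/2},\qquad\nabla\bar w=\sum_b\pi_b\nabla w_b,\qquad\Delta\bar w\le\sum_b\pi_b\Delta w_b+N^{-1/2}.
$$

By convexity of $H_0$, $\bar w$ is a supersolution of (2.1). It dominates $u^N$ at $\tau=0$. Hence

$$
u^N\le\max_bw_b+\delta'+(T+\log|D|)N^{-1/2}.
$$

Replicate the particles, let their number tend to infinity, and then let $\delta'\to0$. For every empirical measure $m$ we get

$$
v(0,m)\le\max_b\{\langle\varphi_b(T),m\rangle+\Gamma(b)\}.
\tag{5.6}
$$

**Step 3: fluctuations.** Choose $\mathbf x$ with first coordinates $x^i_1=2\pi i/N$. Then $|\langle\varphi_b(T),m_{\mathbf x}-\lambda\rangle|\le2\pi/N$ for all $b$. By (5.6),

$$
v(0,m_{\mathbf x})\le V_*+2\pi/N .
$$

Let $X^i=x^i+\sqrt2B^i_{T/2}$. Since $H\ge0$, $u^N$ is a supersolution of the heat equation. Using (5.5) and then (5.4),

$$
\begin{aligned}
u^N(T,\mathbf x)&\ge\mathbb E\max\{w_{b_*},w_{-b_*}\}(T/2,\mathbf X)\\
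&=\tfrac12(w_{b_*}+w_{-b_*})(T,\mathbf x)+\mathbb E|\langle f,m_{\mathbf X}\rangle|\\
&\ge V_*-2\pi/N+\mathbb E|\langle f,m_{\mathbf X}\rangle| .
\end{aligned}
$$

The variables $f(X^i)$ are independent and uniformly bounded. Their variances are bounded below, because $f$ is not constant and the heat kernel on the torus at time $T/2$ is bounded below.

So $Z=\langle f,m_{\mathbf X}\rangle-\mathbb E\langle f,m_{\mathbf X}\rangle$ satisfies $\mathbb EZ^2\ge c/N$ and $\mathbb EZ^4\le C/N^2$. By Hölder's inequality,

$$
2\,\mathbb E|\langle f,m_{\mathbf X}\rangle|\ge\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge cN^{-1/2}.
$$

Therefore $\mathcal E_N\ge cN^{-1/2}-4\pi/N$. This proves (a), and also (b) when $2k>d$.

### 5.2 The case $2k\le d$

Take $H=0$ and $G(m)=d_k(m,\lambda)$. These data satisfy $(A_k)$. We have $u^N(T,\mathbf x)=\mathbb E\,G(m_{\mathbf x+\sqrt2\mathbf B_T})$. Replicating the particles and using the law of large numbers gives $v(0,m_{\mathbf x})=G(P_Tm_{\mathbf x})$.

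Let $X^1,\dots,X^N$ be independent with law $\lambda$. This law is invariant under the Brownian motions, so

$$
\mathcal E_N\ge\mathbb E\,d_k(m_{\mathbf X},\lambda)-\mathbb E\,d_k(P_Tm_{\mathbf X},\lambda).
$$

The last expectation is at most

$$
C\,\mathbb E\|P_T(m_{\mathbf X}-\lambda)\|_{L^2}\le C\Big(\frac1N\sum_{\omega\ne0}e^{-2T|\omega|^2}\Big)^{1/2}\le CN^{-1/2}.
$$

Since $N^{-1/2}=o(r_k(N))$ when $2k\le d$, it suffices to prove that, for large $N$,

$$
\mathbb E\,d_k(m_{\mathbf X},\lambda)\ge c\,r_k(N).
\tag{5.7}
$$

Bounds of this type are classical for empirical measures; the case $k=1$, $d=2$ is the theorem of [AKT]. We include a proof.

**The case $2k<d$.** Divide the torus into $q^d$ equal cubes, where $q=\lceil(2N)^{1/d}\rceil$. At least half of the open cubes contain no particle. In each such cube place a rescaled copy of a fixed nonnegative smooth bump, with height $cq^{-k}$. For small $c$, the sum $f$ of these bumps satisfies $[f]_1\le1$ and $[f]_k\le1$. Also $\langle f,\lambda-m_{\mathbf X}\rangle\ge c'q^{-k}$. This proves (5.7).

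**The case $2k=d$.** Let $\eta=m_{\mathbf X}-\lambda$. On the torus $[f]_1\le C[f]_k$, so

$$
|\langle f,\eta\rangle|\le C\,d_k(m_{\mathbf X},\lambda)\,[f]_k\qquad\text{for all smooth }f.
$$

By the Hahn–Banach and Riesz theorems, there are measures $\nu_\beta$ with

$$
\eta=\sum_{|\beta|=k}\partial^\beta\nu_\beta,\qquad\sum_\beta\|\nu_\beta\|_{TV}\le C\,d_k(m_{\mathbf X},\lambda).
$$

Take $Q$ with $K=N^{1/d}$, and set

$$
U=\partial_1^k(-\Delta)^{-k}Q\eta=\sum_{|\beta|=k}\partial_1^k\partial^\beta(-\Delta)^{-k}(Q\nu_\beta).
$$

The symbol of $\partial_1^k\partial^\beta(-\Delta)^{-k}$ is smooth away from the origin and homogeneous of degree zero. By the Calderón–Zygmund theorem, such a multiplier is of weak type $(1,1)$ on $\mathbb T^d$. Since $\|Q\nu_\beta\|_{L^1}\le C\|\nu_\beta\|_{TV}$,

$$
t\,\lambda(|U|>t)\le C\,d_k(m_{\mathbf X},\lambda)\qquad\text{for all }t>0.
\tag{5.8}
$$

On the other hand, $U(x)=\frac1N\sum_j\kappa(x-X^j)$. Here $\kappa$ is real with mean zero, and $\hat\kappa(\omega)=(i\omega_1)^k|\omega|^{-2k}\chi(\omega/K)$ for $\omega\ne0$. Since $2k=d$, for large $N$ we have

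$$
\|\kappa\|_{L^2}^2\ge c\log N,\qquad\|\kappa\|_\infty\le CK^{d-k}=C\sqrt N .
$$

Put $s^2=\|\kappa\|_{L^2}^2/N$. For each $x$,

$$
\mathbb EU(x)^2=s^2,\qquad\mathbb EU(x)^4\le3s^4+N^{-3}\|\kappa\|_\infty^2\|\kappa\|_{L^2}^2\le Cs^4 .
$$

The Paley–Zygmund inequality gives $\mathbb P(|U(x)|>s/2)\ge c$. Taking expectations in (5.8) with $t=s/2$, we obtain

$$
\mathbb E\,d_k(m_{\mathbf X},\lambda)\ge cs\ge c'\sqrt{\log N/N}.
$$

This proves (5.7) and completes the proof of Theorem 2. ∎
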